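# Asymptotically optimal codes in the asymmetric Lee distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabrys, Kiah and Milenkovic introduced the asymmetric Lee distance $d_\lambda$ and bounded the maximum code size $A_\lambda(n,d)$ by a linear program. For $\lambda=1$, their upper and lower bounds differ asymptotically by a factor of 2 at distance three and by a factor of 32 at distance five. We close the first gap for all lengths and the second along an infinite sequence of lengths. For every $\lambda$ we determine the asymptotics of $A_\lambda(n,2\lambda+1)$ and $A_\lambda(n,2\lambda+2)$, and we prove that $\limsup n^2A_1(n,5)/4^n=8$. The distance-five codes combine the Preparata code with a finite-field Kakeya set.

## 1. Introduction

Fix a positive integer $\lambda$. Call position $i$ of a word $x\in\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}^n$ *active* if $x_i\in\{\mathtt C,\mathtt T\}$. Two words can differ at a position in three ways:

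- a *flip*, $\mathtt C\leftrightarrow\mathtt T$;
- a *switch*, where the position is active in exactly one of the words;
- a *jump*, $\mathtt G\leftrightarrow\mathtt A$.

If $x$ and $y$ differ by $n_1$ flips, $n_2$ switches and $n_3$ jumps, their asymmetric Lee distance is
$$d_\lambda(x,y)=\lambda n_1+(\lambda+1)(n_2+2n_3).$$
Let $A_\lambda(n,d)$ be the largest size of a code of length $n$ and minimum distance at least $d$. Let $B(n,D)$ be the corresponding quantity for binary codes in the Hamming metric. In asymptotic statements, $\lambda$ and $d$ are fixed.

### Previous results

The main upper bound of Gabrys, Kiah and Milenkovic [3, Theorem 6 and Propositions 8–9] is the value $\mathrm{LP}_\lambda(n,r)$ of a fractional transversal linear program. With $t=\lfloor r/\lambda\rfloor$, they prove
$$A_\lambda(n,2r+1)\le \mathrm{LP}_\lambda(n,r)\le 2^n\sum_{w=0}^n\frac{\binom nw}{\sum_{j\le t}\binom wj}=\bigl(2^t\,t!+o(1)\bigr)\frac{4^n}{n^t}.\tag{1}$$
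They report no finite value from their second, Delsarte-type, program when $d\le 2n$. For suitable lengths, their constructions give
$$A_1(n,3)\ge\frac{4^n}{n+2}+2^n,\qquad A_1(n,5)\ge\frac{4^n}{(2n+2)^2},\qquad A_1(n,2r+1)\ge\frac{4^n}{(2r+1)(n+1)^r}.\tag{2}$$

I know of no later improvement. Quaternary Hamming-metric codes (see [9] for the current state) cannot close these gaps, since the Hamming bound limits them to $(1/3+o(1))4^n/n$ words at distance three and $(2/9+o(1))4^n/n^2$ words at distance five.

### New results

**Theorem 1.** As $n\to\infty$ through all integers,
$$
\begin{aligned}
A_\lambda(n,2\lambda+1)&=(2+o(1))\,4^n/n &&\text{for every }\lambda\ge1,\\
A_\lambda(n,2\lambda+2)&=(2+o(1))\,4^n/n &&\text{for every }\lambda\ge2,\\
A_1(n,4)&=(1+o(1))\,4^n/n.
\end{aligned}
$$

Call an odd integer $m$ *admissible* if it has a divisor $k$ with $4\log_2m\le k\le m^{1/4}$. All large powers of 3 are admissible. So are almost all odd integers: by the standard sieve upper bound, only $O(x\log\log x/\log x)$ integers up to $x$ have no prime factor in $[4\log_2x,\,x^{1/8}]$.

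**Theorem 2.** For every sufficiently large admissible $m$ and every $n\le(1-6/m)2^{m+2}$,
$$A_1(n,5)\ge(1-2^{-m})\,\frac{4^n}{2^{2m+1}}.$$
Consequently $A_1(n,5)=(8+o(1))4^n/n^2$ along the lengths $n=\lfloor(1-6/m)2^{m+2}\rfloor$, and
$$\limsup_{n\to\infty}\frac{n^2A_1(n,5)}{4^n}=8.$$

Thus (1) is asymptotically exact whenever $r=\lambda$. It is also asymptotically exact along these lengths when $(\lambda,r)=(1,2)$.

The table compares leading constants. The earlier lower bounds include what one gains by inserting the binary codes of [5] and [7] into Lemmas 21 and 16 of [3], respectively.

| Parameters | Scale | Earlier lower bound | Earlier upper bound | Sharp constant |
|---|---|---|---|---|
| $d=2\lambda+1$ | $4^n/n$ | 1 | 2 | **2** |
| $d=2\lambda+2,\ \lambda\ge2$ | $4^n/n$ | 1 | 2 | **2** |
| $d=4,\ \lambda=1$ | $4^n/n$ | 1/2 | 2 | **1** |
| $d=5,\ \lambda=1$ (limsup) | $4^n/n^2$ | 1/2 | 8 | **8** |

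Section 5 records smaller improvements for $\lambda=1$ at every larger distance.

### Method and credit

An ordinary parity check that locates a flip needs a separate label for each of the $n$ positions. A typical word has only about $n/2$ active positions, so we assign labels only to those. The cost is that one switch can relabel many positions.

Coding the active subsequence already appears in [3], where the pattern of active positions is protected by a separate code. The new point is to handle the relabelling with only $o(1)$ bits of additional redundancy.

Theorem 1 uses a product construction in the style of Phelps [6], together with the following theorem of Kabatiansky and Panchenko [5]:
$$B(b,3)=(1+o(1))\,2^b/b\qquad(b\to\infty).\tag{3}$$
Theorem 2 uses the $\mathbb Z_4$-linear form of the Preparata code [4, 7]. It also uses the even-characteristic Kakeya set of Saraf and Sudan [8, Appendix], which they obtained with Kopparty from constructions of Dvir and of Mockenhaupt and Tao. We prove the facts we need about both objects.

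## 2. The upper bound and a compression map

**Lemma 3.** Put $D=\lceil d/\lambda\rceil$ and $t=\lfloor(D-1)/2\rfloor$. Then $A_\lambda(n,d)\le(c+o(1))4^n/n^t$, where $c=2^tt!$ for odd $D$ and $c=2^{t-1}t!$ for even $D$.

*Proof.* Fix the inactive positions and their symbols. The codewords with this pattern form a binary code of Hamming distance at least $D$ on the active positions. Hence, for $W\sim\mathrm{Bin}(n,1/2)$,
$$\frac{A_\lambda(n,d)}{4^n}\le 4^{-n}\sum_w\binom nw2^{n-w}B(w,D)=\mathbb E\,\frac{B(W,D)}{2^W}.\tag{4}$$
The Hamming bound gives $B(w,2t+1)\le2^w/\binom wt$, and puncturing gives $B(w,2t+2)\le B(w-1,2t+1)$. By Hoeffding's inequality, $W\ge n/2-n^{2/3}$ except with probability at most $\exp(-2n^{1/3})=o(n^{-t})$. The claim follows. ∎

Both constructions partition the positions into *cells* and give each cell a number $S$ of *slots*. A word *overflows* a cell if it has more than $S$ active positions there. If the cell has at most $2S(1-\varepsilon)$ positions, Hoeffding's inequality gives
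$$\Pr[\text{a uniformly random word overflows the cell}]\le e^{-\varepsilon^2S}.\tag{5}$$

Call a word *regular* if it overflows no cell. We *compress* a regular word cell by cell: list the active symbols in order, write $0$ for $\mathtt C$ and $1$ for $\mathtt T$, and pad with zeros to fill the $S$ slots. Two properties are immediate.

- **(C1)** The number of ones in a compressed cell equals the number of $\mathtt T$'s in that cell.
- **(C2)** If two regular words have no switch in a cell, the Hamming distance between their compressions in that cell equals the number of flips there.

## 3. Proof of Theorem 1

Let $d\in\{2\lambda+1,2\lambda+2\}$ and $D=\lceil d/\lambda\rceil$. Then $D=4$ if $(\lambda,d)=(1,4)$, and $D=3$ otherwise. Lemma 3 gives the upper bounds.

**Construction.** Let $E$ be an $\mathbb F_2$-vector space of size $Q$, where $n^{1/6}\le Q<2n^{1/6}$. Put
$$\ell=\lfloor2Q(1-Q^{-1/4})\rfloor,\qquad b=\left\lceil\frac{n}{\ell(Q-1)^2}\right\rceil .$$
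Then $b\to\infty$ and $bQ^3=(1/2+o(1))n$.

Partition the positions into cells of size at most $\ell$, indexed by triples $(j,u,v)$ with $1\le j\le b$ and $u,v\in E\setminus\{0\}$. Write $(j_i,u_i,v_i)$ for the cell containing position $i$. Give each cell $Q$ slots, indexed by $w\in E$. By (5), all but a fraction $ne^{-\sqrt Q}=o(1)$ of the words are regular.

For a regular word $x$ with compressed bits $z_{juvw}$, define
$$p(x)=\Bigl(\sum_{u,v,w}z_{juvw}\Bigr)_{j=1}^b\in\mathbb F_2^b,$$
$$\sigma(x)=\sum_{j,u,v,w}z_{juvw}\,(u,v,w)+\sum_{i\text{ inactive}}(u_i,0,0)\in E^3.$$
Let $\mathcal C_0$ be a largest binary code of length $b$ and distance $D$. Let $\mathcal C$ consist of the regular words with $p(x)\in p_0+\mathcal C_0$ and $\sigma(x)=\sigma_0$. By averaging, some choice of $p_0$ and $\sigma_0$ gives
$$|\mathcal C|\ge(1-o(1))\,4^n\,\frac{B(b,D)}{2^bQ^3}.$$
By (3) and the identity $B(b,4)=B(b-1,3)$, this is $(2-o(1))4^n/n$ for $D=3$ and $(1-o(1))4^n/n$ for $D=4$.

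**Distance.** Suppose that distinct $x,y\in\mathcal C$ satisfy $d_\lambda(x,y)<d$. Since $d\le2\lambda+2$, there is no jump and at most one switch.

Suppose there is a switch. Then there is at most one flip. By (C1), the first two components of $\sigma$ form a sum over positions, to which position $i$ contributes
$$(u_i,v_i)\text{ for }\mathtt T,\qquad(0,0)\text{ for }\mathtt C,\qquad(u_i,0)\text{ for }\mathtt G\text{ or }\mathtt A.$$
A switch changes exactly one of these two components, while a flip changes both. The changes cannot cancel, so $\sigma(x)\ne\sigma(y)$, a contradiction.

Suppose there is no switch. By (C2), the compressions differ in exactly $n_1$ slots, where $1\le n_1<D$. Then $p(x)$ and $p(y)$ are at Hamming distance less than $D$, so they are equal. This forces $n_1=2$, with both slots having the same index $j$. The two slots therefore have different triples $(u,v,w)$, and again $\sigma(x)\ne\sigma(y)$. ∎

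## 4. Proof of Theorem 2

Let $m$ be large and admissible, with divisor $k$ as in the definition. Put
$$N=2^m,\qquad L=2^k\ge m^4,\qquad F=\mathbb F_N\supset K=\mathbb F_L.$$
The degree $[F:K]$ is odd.

### 4.1 The Preparata checks

Let $R$ be the abelian group on $F\times F$ with addition
$$(a,b)+(a',b')=(a+a',\ b+b'+aa').$$
For $\xi\in F$, define the *label* $[\xi]=(\xi,0)$. Then $[0]=0$, $-[\xi]=(\xi,\xi^2)$ and $4[\xi]=0$. In particular,
$$\pm[\xi]\pm[\eta]=(\xi+\eta,\ \xi\eta+\epsilon_1\xi^2+\epsilon_2\eta^2),\tag{6}$$
where $\epsilon_i$ is $0$ for a plus sign and $1$ for a minus sign.

The elements $0,1,2,3$ of $\mathbb Z_4$ have Lee weights $0,1,2,1$. The next lemma is the known distance property of the Preparata code [4].

**Lemma 4.** Let $e\in\mathbb Z_4^{F^*}$ be nonzero, with Lee weight at most 4 and $\sum_\xi e_\xi\ne2$. Then $\sum_\xi e_\xi[\xi]\ne0$.

*Proof.* Suppose that $\sum e_\xi[\xi]=0$. Append the coordinate $e_0=-\sum_{\xi\ne0}e_\xi\in\{0,\pm1\}$. The extended vector has coordinate sum zero, so its Lee weight is even, and hence equals 2 or 4. In terms of unit vectors, with indices not necessarily distinct, it has one of the forms
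$$\delta_\xi+\delta_\eta-\delta_\zeta-\delta_\omega,\qquad\pm(\delta_\xi+\delta_\eta+\delta_\zeta+\delta_\omega).$$

In the first case, $\xi+\eta=\zeta+\omega$ and $\xi\eta=\zeta\omega$. The multisets $\{\xi,\eta\}$ and $\{\zeta,\omega\}$ are then equal, so $e=0$.

In the second case, $u:=\xi+\eta=\zeta+\omega$ and $\xi\eta+\zeta\omega+u^2=0$. With $h=\xi+\zeta$, this reads $h^2+uh+u^2=0$. Since $m$ is odd, $F$ does not contain $\mathbb F_4$, so $u=h=0$. All four indices are equal, and again $e=0$. ∎

For $\beta\in F^*$, the set
$$V_\beta=\beta K\times\beta^2K$$
is a subgroup of $R$ that contains $[\xi]$ for every $\xi\in\beta K$. Any rearrangement of these labels therefore changes a syndrome by an element of $V_\beta$.

We will discard a vanishing fraction of the labels so that entire cosets of the groups $V_\beta$ contain no signed sum of two remaining labels. The discarded labels come mainly from a Kakeya set.

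### 4.2 A Kakeya cone

**Lemma 5.** There is a set $Z\subset K^{2k+1}$ of density at most $2/L$, closed under multiplication by $K$, with the following property. For every $p\notin Z$ there is a vector $v$ with $K^*v+Kp\subseteq Z$.

*Proof.* Index the coordinates by $0,\dots,2k$. Let $Z$ consist of the hyperplane $z_0=0$ and all $K^*$-multiples of the vectors
$$(c,\ p_1^2+cp_1,\ \dots,\ p_{2k}^2+cp_{2k}),\qquad c\in K^*,\ p_j\in K.$$
For $c\ne0$, the map $z\mapsto z^2+cz$ takes $L/2$ values on $K$. Hence
$$|Z|\le L^{2k}+L^2(L/2)^{2k}=2L^{2k}.$$
If $p\notin Z$, rescale it so that $p=(1,p_1,\dots,p_{2k})$, and take $v=(0,p_1^2,\dots,p_{2k}^2)$. Then $v+cp\in Z$ for every $c\in K$, which suffices. ∎

### 4.3 Cosets that avoid sums of two labels

**Proposition 6.** There is a set $\mathcal B\subset F^*$ of at least $(1-3/L)N/L$ elements, no two proportional over $K$, with the following property. Put $X=\bigcup_{\beta\in\mathcal B}\beta K$. For each $\beta\in\mathcal B$ there is a set $\Theta_\beta\subset F\setminus K$ of $8L$ elements, distinct modulo $K$, such that
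$$\pm[\xi]\pm[\eta]\notin(0,\beta^2\tau)+V_\beta\tag{7}$$
for all $\tau\in\Theta_\beta$, all $\xi,\eta\in X$ and all choices of signs.

*Proof.* **Step 1: choosing $\mathcal B$.** Fix one generator $\beta$ for each of the $(N-1)/(L-1)\ge N/L$ one-dimensional $K$-subspaces of $F$. Let
$$\pi=(\pi_0,\dots,\pi_{2k}):F\to K^{2k+1}$$
be a uniformly random $K$-linear map. For each generator, consider the $\mathbb F_2$-linear map
$$\Psi_\beta:F\to(K^{2k+1})^{k+2},\qquad\Psi_\beta(s)=\bigl(\pi(\beta s^{2^j})\bigr)_{j=0}^{k+1}.$$
Its target has dimension $h=k(k+2)(2k+1)=O(m^{3/4})$ over $\mathbb F_2$. Call $\beta$ *good* if $\pi(\beta)\notin Z$ and $\Psi_\beta$ is surjective.

The vector $\pi(\beta)$ is uniform, so the first condition fails with probability at most $2/L$.

If the second condition fails, some nonzero linear functional vanishes on the image of $\Psi_\beta$. Write $\mathrm{Tr}$ for the trace from $K$ to $\mathbb F_2$. There is then a nonzero array $(c_{jl})$ over $K$ such that
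$$\sum_{l=0}^{2k}\mathrm{Tr}\,\pi_l\bigl(\beta P_l(s)\bigr)=0\quad\text{for all }s\in F,\qquad\text{where }P_l(s)=\sum_{j=0}^{k+1}c_{jl}s^{2^j}.\tag{8}$$

Fix a nonzero array and choose $l$ with $P_l\ne0$. The additive polynomial $P_l$ has at most $2^{k+1}$ roots, so $\beta P_l(F)$ has $\mathbb F_2$-dimension at least $m-k-1$. Composition with $\mathrm{Tr}$ is a bijection from the $K$-linear functionals on $F$ to the $\mathbb F_2$-linear ones, so $\mathrm{Tr}\circ\pi_l$ is uniform among the latter.

Once the other components of $\pi$ are fixed, (8) prescribes $\mathrm{Tr}\circ\pi_l$ on $\beta P_l(F)$. Thus (8) has probability at most $2^{k+1-m}$. There are fewer than $2^h$ nonzero arrays, so surjectivity fails with probability at most $2^{h+k+1-m}\le1/L$.

Hence there is a map $\pi$ for which at least a fraction $1-3/L$ of the generators are good. Fix this $\pi$, and let $\mathcal B$ be the set of good generators. Since $Z$ is closed under scalars,
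$$\pi(\eta)\notin Z\qquad\text{for every }\eta\in X\setminus\{0\}.\tag{9}$$

**Step 2: choosing $\Theta_\beta$.** Fix $\beta\in\mathcal B$, and let $v$ be the vector given by Lemma 5 for $p=\pi(\beta)$. By surjectivity, exactly $2^{m-h}$ elements $s\in F$ satisfy
$$\pi(\beta s)=\pi(\beta s^2)=v,\qquad\pi(\beta s^{2^j})=0\quad(2\le j\le k+1).\tag{10}$$
For each such $s$, put $\tau=s^2+s^{2L}$. Each additive coset of $K$ arises from at most $2L^2$ values of $s$. These elements $\tau$ therefore meet at least $2^{m-h}/(2L^2)-1\ge8L$ cosets other than $K$. Form $\Theta_\beta$ by choosing one of them from each of $8L$ such cosets.

**Step 3: verifying (7).** Let $\tau=s^2+s^{2L}\in\Theta_\beta$, with $s$ satisfying (10). Then $\sqrt\tau=s+s^L$. For $\kappa\in K^*$, put
$$w_\kappa=\sum_{j=0}^{k-1}(\kappa s^2)^{2^j}.$$
Telescoping and $\kappa^L=\kappa$ give $w_\kappa^2+w_\kappa=\kappa\tau$. By (10) and the $K$-linearity of $\pi$,
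$$\pi(\beta\tau)=v,\qquad\pi(\beta\sqrt\tau)=v,\qquad\pi(\beta w_\kappa)=\kappa v.\tag{11}$$

Suppose that (7) fails. Comparing first coordinates gives $\xi+\eta=\beta a$ with $a\in K$. Write $\eta=\beta t$ and $\xi=\beta(t+a)$. Comparing second coordinates by means of (6) gives
$$\tau\equiv at+\epsilon t^2\pmod K$$
for some $\epsilon\in\{0,1\}$. Since $\tau\notin K$, we have $t\ne0$ and $(a,\epsilon)\ne(0,0)$. There are three cases.

- If $\epsilon=0$, then $t\in a^{-1}\tau+K$.
- If $\epsilon=1$ and $a=0$, then $t\in\sqrt\tau+K$.
- If $\epsilon=1$ and $a\ne0$, put $\kappa=a^{-2}$ and $u=t/a+w_\kappa$. Then $u^2+u=(t^2+at+\tau)/a^2\in K$, so $u$ has degree at most two over $K$. Since $[F:K]$ is odd, $u\in K$. Hence $t\in aw_\kappa+K$.

In every case, (11) gives
$$\pi(\eta)=\pi(\beta t)\in K^*v+K\pi(\beta)\subseteq Z.$$
As $\eta\ne0$, this contradicts (9). ∎

### 4.4 The code

**Cells and blocks.** Choose an $\mathbb F_2$-subspace $U\subset K$ with $1\notin U$, whose size $M$ satisfies $m^3\le M<2m^3$. We use one cell for each set
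$$\beta(u+U),\qquad\beta\in\mathcal B,\quad u+U\in(K/U)\setminus\{U,\,1+U\}.$$
These sets are disjoint subsets of $X\setminus\{0\}$. Give each cell $2M$ slots, two for each element of its set, and allow it at most $\ell=\lfloor4M(1-1/m)\rfloor$ positions. The cells can hold a total of
$$|\mathcal B|\Bigl(\frac LM-2\Bigr)\ell\ \ge\ 4N\Bigl(1-\frac3L\Bigr)\Bigl(1-\frac4m\Bigr)\Bigl(1-\frac1m-\frac1{4M}\Bigr)\ \ge\ 4N\Bigl(1-\frac6m\Bigr)$$
positions, so we can distribute all $n$ positions among them. There are at most $N$ cells. By (5), the fraction of words that are not regular is at most $Ne^{-2m}\le2^{-m}$.

*Block* $\beta$ is the union of the cells with generator $\beta$. It has at most $4L$ positions. To each position $i$ in this block assign two elements $\tau_{i,\mathtt G},\tau_{i,\mathtt A}\in\Theta_\beta$, using no element twice within the block.

**Checks.** Compress a regular word $x$. Convert the two bits belonging to $\xi$ into $c_\xi(x)\in\mathbb Z_4$ by the Gray map
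$$00\mapsto0,\qquad01\mapsto1,\qquad11\mapsto2,\qquad10\mapsto3.$$
This map takes Hamming distance to Lee distance, and $c_\xi(x)$ is congruent modulo 2 to the sum of the two bits. Put $c_\xi(x)=0$ for those $\xi\in F^*$ that have no slots. Define
$$\sigma_\beta(x)=\sum_{\xi\in\beta K^*}c_\xi(x)[\xi]+\sum_{\substack{i\text{ in block }\beta\\ i\text{ inactive in }x}}(\beta,\ \beta^2\tau_{i,x_i}),\qquad\sigma(x)=\sum_{\beta\in\mathcal B}\sigma_\beta(x)\in R.$$

Classify the regular words by the value of $\sigma(x)$, and by whether $\sum_\xi c_\xi(x)$ lies in $\{0,1\}$ or in $\{2,3\}$. There are at most $2N^2=2^{2m+1}$ classes. A largest class $\mathcal C$ therefore satisfies
$$|\mathcal C|\ge(1-2^{-m})\,4^n/2^{2m+1}.$$

**The effect of errors on one block.** For regular words $x$ and $y$, put $\Delta_\beta=\sigma_\beta(x)-\sigma_\beta(y)$. We need three facts.

**(a)** *Suppose block $\beta$ contains $f$ flips and no other differences. Then $c(x)-c(y)$ has Lee weight $f$ on $\beta K^*$, and*
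$$\Delta_\beta=\sum_{\xi\in\beta K^*}\bigl(c_\xi(x)-c_\xi(y)\bigr)[\xi]$$
*is a sum of $f$ terms $\pm[\xi]$ with $\xi\in X$.*

This follows from (C2), because the terms from inactive positions cancel.

**(b)** *In all cases $\Delta_\beta\in(0,\beta^2\theta)+V_\beta$, where $\theta$ is a sum of distinct elements of $\Theta_\beta$, one for each switch and two for each jump in the block.*

Indeed, each $[\xi]$ with $\xi\in\beta K$ lies in $V_\beta$, and $(\beta,\beta^2\tau)=[\beta]+(0,\beta^2\tau)$.

**(c)** *Suppose block $\beta$ contains one switch and no other differences. Then the first coordinate of $\Delta_\beta$ lies in $\beta K^*$.*

To see this, let $\beta(u_i+U)$ be the set attached to the cell of position $i$. By (C1), the first coordinate of $\sigma_\beta(x)$, divided by $\beta$, is an element of $K$ congruent modulo $U$ to
$$\sum_{i:\,x_i=\mathtt T}u_i+\sum_{i\text{ inactive}}1,$$
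where both sums run over the block. A switch at $i$ changes this expression by $1$ or by $1+u_i$. Neither lies in $U$, which proves (c).

**Distance.** Suppose that distinct $x,y\in\mathcal C$ satisfy $n_1+2n_2+4n_3\le4$. Since $\sigma(x)=\sigma(y)$, we have $\sum_\beta\Delta_\beta=0$. The following four cases are exhaustive.

1. *Only flips occur.* By (a), the vector $e=c(x)-c(y)$ has Lee weight between 1 and 4, and $\sum e_\xi[\xi]=0$. The definition of the classes gives $\sum e_\xi\in\{0,\pm1\}$. This contradicts Lemma 4.

2. *There is one switch and at most two flips.* Let the switch lie in block $\beta$. By (b), $\Delta_\beta\in(0,\beta^2\tau)+V_\beta$ for some $\tau\in\Theta_\beta$. By (a), $\Delta_\beta=-\sum_{\beta'\ne\beta}\Delta_{\beta'}$ has the form $\pm[\xi]\pm[\eta]$ with $\xi,\eta\in X$, where missing terms are taken to be $[0]$. This contradicts (7).

3. *There are two switches, in different blocks $\beta$ and $\beta'$, and no other differences.* By (c), the first coordinates of $\Delta_\beta$ and $\Delta_{\beta'}$ lie in the disjoint sets $\beta K^*$ and $\beta'K^*$. They cannot cancel, a contradiction.

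4. *The only differences are two switches in the same block, or a single jump.* Call the affected block $\beta$. By (b), $0=\Delta_\beta\in(0,\beta^2(\tau+\tau'))+V_\beta$ for distinct $\tau,\tau'\in\Theta_\beta$. This forces $\tau+\tau'\in K$, contrary to the choice of $\Theta_\beta$.

Hence $\mathcal C$ has minimum distance at least five.

For $n=\lfloor(1-6/m)2^{m+2}\rfloor$ we have $2^{2m+1}=(1+o(1))n^2/8$. Lemma 3 gives $A_1(n,5)\le(8+o(1))4^n/n^2$ for all $n$. This completes the proof of Theorem 2. ∎

## 5. Larger distances

For $\lambda=1$ and every even distance $2r+2$, Lemma 3 halves the leading constant in the upper bound inherited from (1). For odd distances, a simple adaptation of the Graham–Sloane method [2] improves the last constant in (2) from $1/(2r+1)$ to $1/(r+1)$.

**Proposition 7.** For fixed $r\ge2$, we have $A_1(n,2r+1)\ge\bigl(\tfrac1{r+1}-o(1)\bigr)4^n/n^r$.

*Proof.* Choose a prime $q>n$ with $q=(1+o(1))n$. The Bose–Chowla theorem [1] gives elements $h_0,\dots,h_n$ of $\mathbb Z/(q^r-1)$ such that distinct multisets of $r$ indices have distinct sums.

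Let $\phi$ send $\mathtt G,\mathtt C,\mathtt T,\mathtt A$ to $0,1,2,3$, as in [3]. Then $\|\phi(x)-\phi(y)\|_1\le d_1(x,y)$. Classify words by
$$\sum_{i=1}^n\phi(x_i)h_i\qquad\text{and}\qquad\Bigl\lfloor\tfrac12\sum_{i=1}^n\phi(x_i)\Bigr\rfloor\bmod(r+1).$$
There are fewer than $(r+1)q^r$ classes.

Suppose that distinct words $x,y$ in one class have distance at most $2r$, and put $e=\phi(x)-\phi(y)$. The integer $\sum e_i$ is congruent to $0$ or $\pm1$ modulo $2r+2$ and has absolute value at most $2r$. It therefore equals $0$ or $\pm1$. It follows that the positive and negative parts of $e$ each have total weight at most $r$. Padding both with the index $0$ gives distinct multisets of $r$ indices with equal sums, a contradiction. ∎

These bounds at larger distances do not match. By (4), attaining the leading constant in (1) for some $t\ge3$ would yield binary $t$-error-correcting codes that asymptotically meet the Hamming bound. Likewise, attaining the constant 8 of Theorem 2 at all lengths would yield such codes for $t=2$ at lengths far from the Preparata lengths. To my knowledge, both binary problems are open. The cases $(\lambda,d)=(1,6)$ and $\lambda\ge2$, $d\ge2\lambda+3$ are also not settled here. Theorem 2 is an asymptotic existence result, and its proof requires very large $n$.
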